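\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\ext}{{\rm ext}}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Isoperimetric inequalities for the exterior magnetic Steklov problem at all field strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35P15, 49R05, 52A40}
\keywords{Isoperimetric inequality, magnetic Steklov problem, exterior domain, magnetic flux, convex domain}

\begin{abstract}
We consider the lowest Steklov eigenvalue for a homogeneous magnetic field in the exterior of a bounded convex planar domain. We prove that, for every strength of the field, the disk is the unique maximizer among convex domains of given area. No symmetry or smoothness is assumed, the flux through the obstacle may be prescribed arbitrarily, and the inequality is quantitative. Previous inequalities of this kind were confined to weak fields, for which the disk has a radial ground state. The proof uses trial functions whose modulus and phase are modulated along the boundary by means of an auxiliary Hill equation, together with a monotonicity property of the disk at fixed flux.
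\end{abstract}

\maketitle

\section{Introduction}

A homogeneous magnetic field makes the lowest Neumann and Steklov eigenvalues of a planar domain positive, and one may ask which shape maximizes them. For the Dirichlet problem the corresponding question was settled by Erd\H{o}s~\cite{E}: the disk minimizes the lowest eigenvalue at given area, whatever the strength of the field. Fournais and Helffer~\cite{FH} asked whether the disk likewise maximizes the lowest Neumann eigenvalue among simply connected domains.

The known results on maximization concern moderate fields. The Neumann problem is treated in~\cite{CLPS,KL24}, and the Robin problem in~\cite{KL22}. Kachmar and Lotoreichik~\cite{KL26} obtained two inequalities for the Steklov problem. One concerns bounded simply connected domains of given area. The other concerns the exterior of a domain of given perimeter, which must be centrally symmetric or have two axes of symmetry, and whose outer parallel curves must be connected. In all these works the disk is required to have a radial ground state, which is then transplanted to the competing domain. For the exterior Steklov problem on a disk of radius $R$, in a field of strength $b$, this forces $bR^2<1$.

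Beyond that range the ground state of the disk carries an angular momentum, which jumps infinitely often as the field increases~\cite{HN}. The eigenvalue then contains a term that oscillates with the flux~\cite{HKN2}. The strong field asymptotics of~\cite{HKN,HN} compare a fixed smooth domain with the disk, but only above a threshold that depends on the domain.

In this paper we remove the restriction on the field for the exterior of convex domains. Let $\lambda(b,\Omega^\ext)$ be the lowest magnetic Steklov eigenvalue outside a bounded convex domain $\Omega$, in the symmetric gauge, and let $\cB$ be the disk of the same area. We prove that
\begin{equation}\label{eq:intro}
\lambda(b,\Omega^\ext)\le\lambda(b,\cB^\ext)\qquad\text{for all } b>0,
\end{equation}
with equality only if $\Omega$ is a disk. This is Corollary~\ref{cor:area}. It follows from Theorem~\ref{thm:main}, which allows an arbitrary flux through $\Omega$ and improves the right-hand side in terms of the perimeter. As far as we know, \eqref{eq:intro} is the first sharp isoperimetric inequality for a Neumann, Robin or Steklov problem with homogeneous field that covers all field strengths. It is a magnetic counterpart of the inequality of Krej\v{c}i\v{r}\'ik and Lotoreichik~\cite{KrL} for the Robin Laplacian outside a convex set. The same construction shows that, for convex domains, the symmetry assumption in the fixed perimeter result of~\cite{KL26} is unnecessary (Theorem~\ref{thm:perimeter}). We do not settle the problem for non-convex obstacles, nor the problem for bounded domains.

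We work in parallel coordinates, as in~\cite{PW,KrL,KL22,KL26}, but our trial functions do not depend on the distance to the boundary alone. We write the curvature of $\p\Omega$ as a reference curvature plus the derivative of an angle $\vt$. The phase is chosen so that the error terms are controlled by $\vt^2$. The modulus is then modulated along the boundary, and this produces a gain that beats the error pointwise. The result is a comparison with a disk that has the same flux but a larger radius than $\cB$. It remains to show that the eigenvalue of the disk decreases with the radius at fixed flux, in spite of the oscillations.

Two ingredients have precedents. The equation for $\vt$ is a variant of the bicycle equation, and our bound on the comparison radius is modelled on the proof by Levi and Tabachnikov~\cite{LT} of Menzin's conjecture for convex curves. The identities behind the monotonicity in the radius are finite-radius versions of the moment identities for the de Gennes model; see~\cite[Section~2]{HKN2}.

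Section~\ref{sec:disk} introduces the eigenvalue and analyzes the exterior of the disk. In Section~\ref{sec:convex} we study the auxiliary problem on the boundary, construct the trial functions, and prove the isoperimetric inequalities. An appendix contains the passage from smooth to general convex domains.

\section{The exterior of the disk}\label{sec:disk}

The goal of this section is to locate the ground state of the disk, to estimate some of its moments, and to prove monotonicity with respect to the radius.

\subsection{The lowest magnetic Steklov eigenvalue}
Let $\Omega\subset\R^2$ be a bounded convex domain containing the origin, with area $|\Omega|$ and perimeter $|\p\Omega|$, and let $\Omega^\ext=\R^2\setminus\overline\Omega$. For $b>0$ and $\Phi\in\R$ we put
\[
\bA(x)=\Bigl(\frac b2+\frac{\Phi-b|\Omega|/2\pi}{|x|^2}\Bigr)(-x_2,x_1)^\top .
\]
This potential has curl $b$ in $\Omega^\ext$ and circulation $2\pi\Phi$ along $\p\Omega$. We define
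\[
\lambda(b,\Phi,\Omega^\ext)=\inf_{u|_{\p\Omega}\ne0}
\frac{\|(-\ii\nabla-\bA)u\|^2_{L^2(\Omega^\ext)}}{\|u\|^2_{L^2(\p\Omega)}},
\]
where $u$ and $(-\ii\nabla-\bA)u$ are square integrable. By gauge invariance this number depends on $\bA$ only through $b$ and $\Phi$. The symmetric gauge used in~\cite{KL26} corresponds to
\[
\lambda(b,\Omega^\ext):=\lambda\bigl(b,b|\Omega|/2\pi,\Omega^\ext\bigr).
\]
We will often use the scaling law $\lambda(b,\Phi,(c\Omega)^\ext)=c^{-1}\lambda(c^2b,\Phi,\Omega^\ext)$. For the disk $\cB_R$ of radius $R$ we abbreviate
\[
\Lambda(R)=\lambda(b,\Phi,\cB_R^\ext).
\]
Here $b$ and $\Phi$ are kept fixed as $R$ varies.

\subsection{The case of the disk}
For $\mu\in\R$ and $r>0$ let
\begin{equation}\label{eq:f}
V(r)=\frac{br}2-\frac\mu r,\qquad
f(r)=r^\mu e^{-br^2/4}\int_0^\infty e^{-br^2t/2}\,t^{-1/2}(1+t)^{\mu-1/2}\dd t .
\end{equation}
The integral is a multiple of the Tricomi function $U(\frac12,\mu+1,\frac{br^2}2)$; see~\cite[13.4.4]{NIST}. Hence $f$ is the positive solution of $-f''-f'/r+V^2f=0$ that decays at infinity. Its decay is Gaussian, so there are no boundary terms at infinity below. We set
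\[
y=-f'/f,\qquad g=y^2-V^2,\qquad \zeta=r(y+V),\qquad \eta=r(y-V),
\]
and add the index $\mu$ when necessary. Then $r^2g=\zeta\eta$ and
\begin{equation}\label{eq:ode}
V'=b-\frac Vr,\qquad (ry)'=rg,\qquad \zeta'=r(g+b),\qquad \eta'=r(g-b),
\end{equation}
\begin{equation}\label{eq:G}
(gf^2)'=-2\Bigl(\frac gr+bV\Bigr)f^2 .
\end{equation}
Separation of variables gives
\begin{equation}\label{eq:sep}
\Lambda(R)=\inf_{m\in\Z}y_{\mu}(R),\qquad \mu=m-\Phi+\frac{bR^2}2,
\end{equation}
and for this $\mu$ we have $RV(R)=\Phi-m$. In the variable $a=(r^2-R^2)/2$, the variational principle for a single mode reads
\begin{equation}\label{eq:var}
Ry(R)=\min_{\phi(0)=1}\int_0^\infty\Bigl((R^2+2a)\,\phi'^2+\frac{(RV(R)+ba)^2}{R^2+2a}\,\phi^2\Bigr)\dd a ,
\end{equation}
with minimizer $f/f(R)$.

\begin{lem}\label{lem:eta}
We have $\eta>0$. If $\mu\ge\frac12$, then $\eta\ge1$ and $g\le b$. If $\mu\le\frac12$, then $2\mu\le\eta\le1$.
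\end{lem}
\begin{proof}
Let $z=br^2/2$, and let $\langle\cdot\rangle$ be the mean for the probability measure on $(0,\infty)$ proportional to $s^{-1/2}e^{-s}(1+s/z)^{\mu-1/2}\dd s$. By~\eqref{eq:f}, $\eta=2\langle s\rangle>0$. An integration by parts in $s$ and a differentiation in $z$ give
\[
\eta=1+(2\mu-1)\Bigl\langle\frac s{z+s}\Bigr\rangle,\qquad
\frac{\mathrm d\eta}{\mathrm dz}=-\frac{2\mu-1}{z}\,\mathrm{Cov}\Bigl(s,\frac s{z+s}\Bigr).
\]
The first formula yields the bounds on $\eta$. The covariance of two increasing functions is non-negative. So $\eta'\le0$ for $\mu\ge\frac12$, which means $g\le b$.
\end{proof}

The next statement is essentially the description of the crossing points given by Helffer and Nicoleau~\cite[Section~4]{HN}. We include a short proof.

\begin{prop}\label{prop:window}
The infimum in~\eqref{eq:sep} is attained at an $m$ for which $0<\zeta(R)\le1$.
\end{prop}
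\begin{proof}
By~\eqref{eq:f}, $f_{\mu+1}=rf_\mu\,(1+\eta_\mu/(br^2))$. Taking logarithmic derivatives and using~\eqref{eq:ode}, we get
\[
r(y_{\mu+1}-y_\mu)=\frac{\eta_\mu(1-\zeta_\mu)}{\eta_\mu+br^2},\qquad
\zeta_{\mu+1}=\frac{br^2(\zeta_\mu-1)}{\eta_\mu+br^2}.
\]
Put $r=R$. For very negative $m$ we have $\zeta>2RV>1$. As long as $\zeta_\mu>1$, the step $m\to m+1$ lowers $y$ and gives $0<\zeta_{\mu+1}<\zeta_\mu-1$. Thus there is a first $m$ with $\zeta\le1$, and there $\zeta>0$. For all larger $m$ we have $\zeta\le0$, so $y$ does not decrease any further.
\end{proof}

\begin{lem}\label{lem:pointwise}
Assume that $\zeta(R)\ge0$, and put $S=Ry(R)$. Then $S>0$, the function $\zeta$ increases to infinity on $[R,\infty)$, and on this interval
\[
|V|\le y,\qquad |b(r-R)-V|\le y,\qquad f(r)\le f(R)(r/R)^{-S}.
\]
\end{lem}
\begin{proof}
Since $\zeta'=br+\zeta\eta/r$ and $\eta>0$, the function $\zeta$ stays non-negative and increases to infinity. Hence $|V|\le y$, $y>0$ and $g\ge0$. By~\eqref{eq:ode}, $ry\ge S$, which gives the bound on $f$.

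For the middle inequality it suffices to show that $y+V\ge b(r-R)$. We use Lemma~\ref{lem:eta}. If $\mu\ge\frac12$, then $(y+V)'=b+\zeta(\eta-1)/r^2\ge b$. If $\mu\le\frac12$, then $y+V=br+(\eta-2\mu)/r\ge br$.
\end{proof}

The following inequality will guarantee that the gain from the modulation exceeds the error.

\begin{lem}\label{lem:moments}
Let $R=1$ and $\zeta(1)\ge0$, and normalize $f$ by $f(1)=1$. Put $S=y(1)$, $E=f'^2+V^2f^2$ and
\[
e_n=\int_1^\infty \frac{E}{r^{n}}\dd r,\qquad M=\int_1^\infty(r-1)E\dd r,\qquad D=\int_1^\infty f^2\dd r .
\]
Then $e_{-1}=S$ and $e_n\le 2S^2/(2S+n+1)$ for $n\ge0$. Moreover,
\begin{equation}\label{eq:key}
2e_1-S+\tfrac12e_0+\tfrac14e_3<\frac{4M^2}{D}.
\end{equation}
\end{lem}
\begin{proof}
Since $E=(rff')'/r$, two integrations by parts give
\[
e_n=S-\frac{n+1}2+\frac{(n+1)^2}2\int_1^\infty\frac{f^2}{r^{n+2}}\dd r .
\]
The first two claims follow from this and $f\le r^{-S}$. The left-hand side of~\eqref{eq:key} is therefore at most $S\chi(S)$, where
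\[
\chi(S)=\frac{2S}{S+1}-1+\frac S{2S+1}+\frac S{4S+8}.
\]
The function $\chi$ is increasing and $\chi(\frac12)=-\frac1{30}$. This settles the case $S\le\frac12$.

Now let $z=2S-1>0$. We have $M=S-e_0\ge S/(2S+1)$ and $D\le1/(2S-1)$. Hence
\[
\frac{4M^2}{SD}-\chi(S)\ge\frac{4S(2S-1)}{(2S+1)^2}-\chi(S)
=\frac{z^4+10z^3+19z^2-14z+8}{4(z+2)^2(z+3)(z+5)} .
\]
This is positive because $19z^2-14z+8>0$.
\end{proof}

\subsection{Monotonicity in the radius}
When $R$ grows at fixed flux, the curvature decreases, which lowers the eigenvalue. At the same time the quantization of the angular momentum makes it oscillate. For large $R$ the two effects contribute to $\Lambda'(R)$ at the same order. We show that the first always wins.

\begin{prop}\label{prop:mono}
For all $b>0$ and $\Phi\in\R$, the function $R\mapsto\Lambda(R)$ is strictly decreasing.
\end{prop}
\begin{proof}
\emph{Step 1. Reduction to an integral inequality.}
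By~\eqref{eq:sep} and~\eqref{eq:var}, $\Lambda$ is continuous. It suffices to show that its upper right Dini derivative is negative at every $R$. Choose $m$ as in Proposition~\ref{prop:window} and normalize $f(R)=1$. We keep $m$ and the minimizer in~\eqref{eq:var} fixed and vary the radius. This bounds the Dini derivative by $-I(R)$, where
\begin{equation}\label{eq:I}
I(R):=\frac{y(R)f(R)^2}R-2\int_R^\infty\frac{gf^2}r\dd r
=\int_R^\infty\Bigl(\frac{3V^2-y^2}r+\frac{2y}{r^2}\Bigr)f^2\dd r .
\end{equation}
The second equality follows from $(yf^2/r)'=-\bigl((y^2+V^2)/r+2y/r^2\bigr)f^2$. We must prove that $I(R)>0$.

Where $\zeta\le1$, the last integrand in~\eqref{eq:I} is non-negative. This is clear if $y\le2/r$. Otherwise $0<y-1/r\le-V$, so that $y^2-2y/r\le V^2$. By Lemma~\ref{lem:pointwise} we may thus increase $R$, keeping $\mu$ fixed, until $\zeta(R)=1$. We assume this from now on and again normalize $f(R)=1$. Then $S=Ry(R)=1-RV(R)$.

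If $V(R)\ge0$, then $S\le1$. After scaling to $R=1$, Lemma~\ref{lem:moments} gives
\[
I(1)>S-2e_1\ge S-\frac{2S^2}{S+1}\ge0 .
\]
It remains to treat the case $V(R)<0$. We scale to $b=1$ and put
\[
v=-V(R)>0,\qquad \eps=1/R,\qquad q=\eps v .
\]
Then $y(R)=v+\eps$ and $g(R)=\eps(2v+\eps)$. As $\eta(R)=1+2Rv>1$, Lemma~\ref{lem:eta} shows that $\mu>\frac12$. Consequently
\begin{equation}\label{eq:facts}
0\le g\le1,\qquad y-V\ge1/r\qquad\text{on }[R,\infty).
\end{equation}

\emph{Step 2. Bounds on $v$ and $q$.}
Insert $\phi(a)=e^{-\alpha a/R}$ in~\eqref{eq:var} and bound the denominator from below by $R^2$. This gives
\[
v+\eps\le\frac\alpha2+\frac\eps2+\frac{v^2}{2\alpha}-\frac v{2\alpha^2}+\frac1{4\alpha^3}\qquad(\alpha>0).
\]
The choice $\alpha=v$ yields $v^2<\frac12$, and $\alpha=1$ yields $\eps\le v^2-3v+\frac32$. Hence
\begin{equation}\label{eq:q}
v^2<\tfrac12,\qquad q\le v^3-3v^2+\tfrac32v\le0.21 ,
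\end{equation}
since on $[0,2^{-1/2}]$ the cubic is largest at $v=1-2^{-1/2}$.

\emph{Step 3. An exact identity.}
Let $Z=24V^3g-18V^2y+4V$. From~\eqref{eq:ode} and~\eqref{eq:G} we compute
\begin{align*}
\Bigl(\frac{3Vg}{2r}f^2\Bigr)'&=\Bigl(\frac{3(y^2-3V^2)}{2r}-\frac{6Vg}{r^2}\Bigr)f^2,\\
\Bigl(\frac{4V^2g-4Vy+1}{2r^2}f^2\Bigr)'&=\Bigl(\frac{6Vg-3y}{r^2}-\frac{12V^2g-8Vy+1}{r^3}\Bigr)f^2,\\
\Bigl(\frac{3V^3g-3V^2y+V}{r^3}f^2\Bigr)'&=\Bigl(\frac{12V^2g-8Vy+1}{r^3}-\frac Z{r^4}\Bigr)f^2 .
\end{align*}
We add these identities, integrate over $(R,\infty)$, and insert the values of $V$, $y$, $g$ at $R$. The result is
\begin{equation}\label{eq:identity}
\tfrac32R^2I(R)=\tfrac12-v^2-q\Bigl(\tfrac12-v^2+q(1+6v^2)+3q^2\Bigr)-R^2\int_R^\infty\frac{Zf^2}{r^4}\dd r .
\end{equation}
By~\eqref{eq:q}, the factor multiplying $q$ is at most $0.85+0.26v^2<1$.

\emph{Step 4. The remainder.}
The function $V$ is increasing and vanishes at $r_0$, where $r_0^2=2\mu=R^2(1+2q)$. On $[R,r_0]$ we have $Z\le0$. On $[r_0,\infty)$ we use~\eqref{eq:facts}, which gives $y-Vg\ge1/r$ and $r^2y\ge r$. Therefore
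\begin{align*}
-\frac{r^4}{f^2}\Bigl(\Bigl(\frac{3V^2}{r^4}+\frac{0.15}{r^2}\Bigr)f^2\Bigr)'-Z
&=24V^2(y-Vg)+\frac{18V^2}r-10V+0.3(r^2y+r)\\
&\ge\frac{42V^2}r-10V+0.6r\ge0,
\end{align*}
because $4\cdot42\cdot0.6>100$. By Lemma~\ref{lem:pointwise}, Bernoulli's inequality and $qS\ge v^2$, we obtain
\[
R^2\int_R^\infty\frac{Zf^2}{r^4}\dd r\le0.15\,\frac{R^2f(r_0)^2}{r_0^2}
\le\frac{0.15}{(1+2q)^{S+1}}\le\frac{0.15}{1+2v^2}\le0.15(1-v^2).
\]
Combining this with~\eqref{eq:q} and~\eqref{eq:identity}, we find
\[
\tfrac32R^2I(R)\ge\tfrac12-v^2-q-0.15(1-v^2)\ge0.35-\bigl(v^3-2.15v^2+1.5v\bigr).
\]
The last cubic has critical points $\frac35$ and $\frac56$. Its maximum on $[0,2^{-1/2}]$ is thus attained at $\frac35$ and equals $0.342$. Hence $I(R)>0$.
\end{proof}

\section{The exterior of a convex domain}\label{sec:convex}

Until Subsection~\ref{sec:iso} we assume that $\p\Omega$ is $C^\infty$-smooth and has positive curvature $\kappa$. We parametrize it counterclockwise by arc length, $s\mapsto\gamma(s)$, and write $\nu=(\cos\theta,\sin\theta)$ for the outer unit normal. Thus $\mathrm d\theta=\kappa\dd s$. We put
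\begin{equation}\label{eq:radii}
L=|\p\Omega|,\qquad R=\sqrt{|\Omega|/\pi},\qquad R'=L/2\pi .
\end{equation}

\subsection{Auxiliary problem}
We first construct the reference curvature and the radius of the comparison disk. After halving the angle, equation~\eqref{eq:hill} below is the planar even $L_2$-Minkowski problem~\cite{Lu}, but we need nothing from that theory.

\begin{prop}\label{prop:geom}
There exist $\ell\ge\frac13(2R+R')$ and a smooth $L$-periodic function $\vt$ such that
\[
\frac{\mathrm d\vt}{\mathrm ds}=\kappa-\frac{\cos^2(\vt/2)}{\ell},\qquad |\vt|\le\frac\pi2,\qquad \int_0^L\sin\vt\dd s=0 .
\]
\end{prop}
\begin{proof}
In this proof primes denote derivatives in $\theta$, and unmarked integrals are taken in $\theta$ over $(0,2\pi)$. Let $\varrho=1/\kappa$, so that $\int\varrho=L$ and $\int\varrho e^{\ii\theta}=0$.

\emph{Step 1. Construction.}
Define $\ell>0$ by
\[
\frac1\ell=\max_h\frac{\int(h^2-4h'^2)}{\int\varrho h^2},
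\]
where $h\neq0$ runs over the $2\pi$-periodic $H^1$-functions. The maximum is attained at a smooth positive function $h$, and
\begin{equation}\label{eq:hill}
4h''+h=\varrho h/\ell .
\end{equation}
Put $T=-2h'/h$ and $\vt=2\arctan T$. Then~\eqref{eq:hill} gives
\[
\vt'=1-\frac\varrho\ell\cos^2\frac\vt2,\qquad \bigl(\log(h^2+4h'^2)\bigr)'=-\frac{\varrho}{2\ell}\sin\vt .
\]
Since $\mathrm ds=\varrho\dd\theta$, this proves the first and third properties of $\vt$.

\emph{Step 2. The bound $|T|\le1$.}
The functions $\cos\frac\theta2$ and $\sin\frac\theta2$ are orthogonal in $L^2((0,2\pi);\varrho\dd\theta)$, and both have squared norm $L/2$. From~\eqref{eq:hill} we get
\begin{equation}\label{eq:proj}
\int\varrho h\cos\tfrac\theta2=-8\ell h'(0),\qquad \int\varrho h\sin\tfrac\theta2=4\ell h(0).
\end{equation}
All this holds for any choice of the origin of $\theta$. If we place the origin at a minimum of $h$, then $4\ell\ge\int\varrho\sin^2\frac\theta2=L/2$. Thus $L\le8\ell$.

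Now let the origin be arbitrary. Let $\phi=h-\alpha\cos\frac\theta2-\alpha_1\sin\frac\theta2$ be the component of $h$ orthogonal to these two functions. By~\eqref{eq:proj}, $\alpha=-16\ell h'(0)/L$. Moreover,
\[
4\phi''+\phi>0,\qquad \phi(0)=h(0)-\alpha,\qquad \phi(2\pi)=h(0)+\alpha .
\]
Suppose that $\phi(0)<0$. Then $\phi(2\pi)>0$, and $\phi$ has a last zero $\theta_1\in(0,2\pi)$. The maximum principle holds for $4\,\mathrm d^2/\mathrm d\theta^2+1$ on intervals shorter than $2\pi$, so $\phi<0$ on $[0,\theta_1)$. Hence $\int\varrho\,\phi\sin\frac{\theta-\theta_1}2>0$, contrary to orthogonality. The case $\phi(2\pi)<0$ is symmetric. We conclude that $|\alpha|\le h(0)$, that is, $|T(0)|\le L/8\ell\le1$. Therefore $|\vt|\le\pi/2$.

\emph{Step 3. The bound on $\ell$.}
Let $H$ be the support function of $\Omega$, so that $\varrho=H+H''$ and $2|\Omega|=\int(H^2-H'^2)$. By Wirtinger's inequality, the form $\int(\psi^2-\psi'^2)$ on periodic functions has only one positive direction. The reverse Cauchy--Schwarz inequality then gives Minkowski's inequality
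\[
2|\Omega|\int(\psi^2-\psi'^2)\le\Bigl(\int\varrho\psi\Bigr)^2 .
\]
We take $\psi=h^2$ and use $\int\varrho h^2=\ell\int h^2(1-T^2)>0$. Since $1-T^2\ge0$, we obtain
\[
2|\Omega|\int h^4(1-T^2)\le\ell^2\Bigl(\int h^2(1-T^2)\Bigr)^2\le\ell^2\int h^4(1-T^2)\int(1-T^2).
\]
With $\tau=\frac1{2\pi}\int T^2$, this yields $R\le\ell\sqrt{1-\tau}\le\ell(1-\tau/2)$. On the other hand, dividing~\eqref{eq:hill} by $h$ and integrating gives $R'=\ell(1+\tau)$. Hence $2R+R'\le3\ell$.
\end{proof}

\subsection{Method of modulated trial functions}
We use the coordinates $x=\gamma(s)+t\nu(s)$, $t>0$, in $\Omega^\ext$, and write
\[
r=1+t,\qquad J=1+t\kappa(s)\ge1 .
\]
The area element is $J\dd s\dd t$. Primes on functions of $s$ denote derivatives in $s$.

\begin{lem}\label{lem:trial}
Let $k,\vt,w$ be smooth real $L$-periodic functions with $\kappa=1-k+\vt'$. Let $m\in\Z$, let $V=V(r)$ be as in~\eqref{eq:f} with $\mu=m-\Phi+b/2$, and put $\omega=bt-V$. Let $f$ be any real Schwartz function on $[1,\infty)$ with $f(1)=1$. Then
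\begin{multline}\label{eq:trial}
\lambda(b,\Phi,\Omega^\ext)\int_0^Lw^2\dd s\le\int_0^L\!\!\int_0^\infty
\Bigl\{w^2\Bigl[\Bigl(f'^2+V^2f^2+\frac{\vt^2V^2f^2}{r^2}\Bigr)J\\
+2kV\omega f^2+\frac{k^2\omega^2f^2}J\Bigr]+\frac{w'^2f^2}J\Bigr\}\dd t\dd s .
\end{multline}
\end{lem}
\begin{proof}
We identify vector fields with one-forms and define
\[
\bB=(VJ+k\omega)\dd s+\frac{V\vt}r\dd t .
\]
Since $\p_tV=b-V/r$ and $\p_t\omega=V/r$, we have
\[
\p_t(VJ+k\omega)=bJ+\frac Vr(\kappa-1+k)=bJ+\p_s\Bigl(\frac{V\vt}r\Bigr).
\]
So $\bB$ has curl $b$. On the boundary $\omega=-V(1)=m-\Phi$, and $\int_0^L(1-k)\dd s=2\pi$. Hence the circulation of $\bB$ along $\p\Omega$ is $2\pi(\Phi-m)$. It follows that $\bA-\bB=\mathrm d\Theta$ with $e^{\ii\Theta}$ single-valued.

The function $u=e^{\ii\Theta}f(r)w(s)$ is an admissible trial function, and
\[
|(-\ii\nabla-\bA)u|^2=f'^2w^2+\frac{f^2w'^2}{J^2}+\Bigl(\Bigl(V+\frac{k\omega}J\Bigr)^2+\frac{V^2\vt^2}{r^2}\Bigr)f^2w^2 .
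\]
Integration gives~\eqref{eq:trial}.
\end{proof}

\begin{prop}\label{prop:ub}
Let $\ell$ be as in Proposition~\ref{prop:geom}. Then $\lambda(b,\Phi,\Omega^\ext)\le\Lambda(\ell)$ for all $b>0$ and $\Phi\in\R$.
\end{prop}
\begin{proof}
\emph{Step 1. Choice of the trial function.}
By scaling we may assume that $\ell=1$. Choose $m$ as in Proposition~\ref{prop:window} for the unit disk. Let $f$ be the corresponding solution~\eqref{eq:f}, normalized by $f(1)=1$. We use the notation of Lemma~\ref{lem:moments}; in particular $S=\Lambda(1)$. With $\vt$ from Proposition~\ref{prop:geom}, we put
\[
k=\sin^2\frac\vt2\in[0,\tfrac12],\qquad c=\frac MD,\qquad w(s)=\exp\Bigl(c\int_0^s\sin\vt\dd s'\Bigr).
\]
Then $\kappa=1-k+\vt'$ and $w$ is periodic, so Lemma~\ref{lem:trial} applies. Unmarked integrals below are taken in $r$ over $(1,\infty)$. We set
\[
N=\int\omega^2f^2,\qquad Q=\int\frac{V^2f^2}r,\qquad Q_1=\int\frac{tV^2f^2}{r^2}\le Q .
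\]
In~\eqref{eq:trial} we use $1/J\le1$ and $J=r-tk+t\vt'$. The terms containing $\vt'$ contribute
\begin{align*}
\int_0^Lw^2(M+Q_1\vt^2)\vt'\dd s
&=-2c\int_0^Lw^2\Bigl(M\vt+\frac{Q_1\vt^3}3\Bigr)\sin\vt\dd s\\
&\le-2cM\int_0^Lw^2\,\vt\sin\vt\dd s .
\end{align*}
We arrive at
\[
\bigl(\lambda(b,\Phi,\Omega^\ext)-S\bigr)\int_0^Lw^2\dd s\le\int_0^L\mathcal C\,w^2\dd s,
\]
where
\[
\mathcal C=k\Bigl(2\int V\omega f^2-M\Bigr)+k^2N+\vt^2(Q-kQ_1)-2cM\vt\sin\vt+c^2D\sin^2\vt .
\]
We will show that $\mathcal C\le0$ at every point.

\emph{Step 2. The pointwise estimate.}
Multiplying~\eqref{eq:G} by $t$ and integrating, we get $2\int btVf^2=\int(2/r-1)gf^2$. Since $gf^2=E-2V^2f^2$ and $M=S-e_0$, it follows that
\begin{equation}\label{eq:linear}
2\int V\omega f^2-M=2e_1-4Q-S .
\end{equation}
For $|\vt|\le\pi/2$ we have
\begin{equation}\label{eq:trig}
\vt^2\le4k+2k^2,\qquad \vt\sin\vt\ge4k-2k^2,\qquad \sin^2\vt=4k-4k^2 .
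\end{equation}
Indeed, $\vt^2=4\arcsin^2\sqrt k$ is a power series in $k$ with non-negative coefficients and first term $4k$. So $(\vt^2-4k)/k^2$ is at most its value $\pi^2-8<2$ at $k=\frac12$. For $\vt\ge0$ the second inequality is equivalent to $\vt\ge\tan\frac\vt2+\frac12\sin\vt$. The right-hand side here vanishes at $0$ and has derivative $(1+\cos\vt)^{-1}+\frac12\cos\vt\le1$.

Inserting~\eqref{eq:linear}, \eqref{eq:trig} and $c=M/D$, we obtain
\[
\mathcal C\le k\Bigl(2e_1-S+k(N+2Q-4Q_1)-\frac{4M^2}D\Bigr).
\]
By Lemma~\ref{lem:pointwise}, $\omega^2f^2\le f'^2$ and $V^2f^2\le E/2$. Also $4r^{-2}-2r^{-1}\le1+r^{-3}$ for $r\ge1$, since the difference equals $r^{-3}(r-1)(r^2+3r-1)$. Hence
\[
N+2Q-4Q_1\le\int f'^2+\int\Bigl(\frac4{r^2}-\frac2r\Bigr)V^2f^2\le e_0+\frac{e_3}2 .
\]
As $k\le\frac12$, inequality~\eqref{eq:key} gives $\mathcal C\le0$.
\end{proof}

\subsection{Isoperimetric inequalities}\label{sec:iso}
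We now drop the smoothness assumptions and state the main result. The radii $R\le R'$ are still defined by~\eqref{eq:radii}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded convex domain. Let $\cB$ be the disk of the same area, and let $\cB_*$ be the disk of radius
\[
R_*=\frac23\sqrt{\frac{|\Omega|}\pi}+\frac13\,\frac{|\p\Omega|}{2\pi}.
\]
Then, for every $b>0$ and every $\Phi\in\R$,
\[
\lambda(b,\Phi,\Omega^\ext)\le\lambda(b,\Phi,\cB_*^\ext)\le\lambda(b,\Phi,\cB^\ext).
\]
The second inequality is strict unless $\Omega$ is a disk.
\end{thm}
\begin{proof}
If $\p\Omega$ is smooth with positive curvature, then Propositions~\ref{prop:ub}, \ref{prop:geom} and~\ref{prop:mono} give
\[
\lambda(b,\Phi,\Omega^\ext)\le\Lambda(\ell)\le\Lambda(R_*).
\]
By~\eqref{eq:sep}, the eigenvalue of the disk is an infimum of continuous functions of the radius and the flux, so it is upper semicontinuous in these variables. Lemma~\ref{lem:approx} then extends the inequality $\lambda(b,\Phi,\Omega^\ext)\le\Lambda(R_*)$ to all bounded convex domains.

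By the classical isoperimetric inequality, $R_*>R$ unless $\Omega$ is a disk. Proposition~\ref{prop:mono} completes the proof.
\end{proof}

In the symmetric gauge, domains of equal area carry the same flux. This gives~\eqref{eq:intro}.

\begin{cor}\label{cor:area}
Let $\Omega\subset\R^2$ be a bounded convex domain other than a disk, and let $\cB$ be the disk of the same area. Then $\lambda(b,\Omega^\ext)<\lambda(b,\cB^\ext)$ for every $b>0$.
\end{cor}

We end with the perimeter constraint in the symmetric gauge. The hypothesis on the field below is the one made in~\cite[Section~3]{KL26}, but no symmetry of $\Omega$ is needed. We do not know whether this hypothesis can be removed.

\begin{thm}\label{thm:perimeter}
Let $\Omega\subset\R^2$ be a bounded convex domain other than a disk, and let $\cB'$ be the disk of the same perimeter. If $\lambda(b,(\cB')^\ext)$ has a radial ground state, then
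\[
\lambda(b,\Omega^\ext)<\lambda(b,(\cB')^\ext).
\]
\end{thm}
\begin{proof}
We scale to $L=2\pi$ and put $\delta=1-|\Omega|/\pi\in(0,1)$. Suppose first that $\p\Omega$ is smooth with positive curvature. We apply Lemma~\ref{lem:trial} with $k=0$, $w=1$, $m=0$, and with $\vt$ the primitive of $\kappa-1$ that has mean zero. Here $\Phi=b(1-\delta)/2$, so $V=\frac{br}2(1-\delta/r^2)$.

Since $\mathrm d\theta-\mathrm ds=\mathrm d\vt$, the integrals of $\vt$ and $\vt^2$ are the same with respect to $s$ and to $\theta$. Moreover, $\mathrm d\vt/\mathrm d\theta=1-H-H_{\theta\theta}$. In terms of the Fourier coefficients $H_n$ of the support function we therefore have
\[
\frac1{2\pi}\int_0^{2\pi}\vt^2\dd s=\sum_{n\ne0}\frac{(n^2-1)^2}{n^2}|H_n|^2\le\sum_{n\neq0}(n^2-1)|H_n|^2=\delta .
\]
As $J=r+t\vt'$, inequality~\eqref{eq:trial} yields
\[
\lambda(b,\Omega^\ext)\le\int_1^\infty\Bigl(f'^2+\frac{b^2r^2}4\Bigl(1-\frac\delta{r^2}\Bigr)^2\Bigl(1+\frac\delta{r^2}\Bigr)f^2\Bigr)r\dd r
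\]
for every $f$ allowed in Lemma~\ref{lem:trial}. The right-hand side is continuous in $b$ and $\delta$. By scaling and Lemma~\ref{lem:approx}, the bound holds for all convex $\Omega$ with $L=2\pi$.

Finally, take for $f$ the radial ground state of the disk, and note that $(1-X)^2(1+X)<1$ for $0<X<1$.
\end{proof}

\appendix
\section{Approximation of convex domains}

Let $\Omega$ be a bounded convex domain containing the origin. There are smooth convex domains $\Omega_n$ with positive curvature such that
\[
(1-\tfrac1n)\Omega\subset\Omega_n\subset\overline{\Omega_n}\subset\Omega\qquad(n\ge2);
\]
see~\cite[Section~3.4]{Sch}. Their areas and perimeters converge to those of $\Omega$.

\begin{lem}\label{lem:approx}
Let $\Phi_n=\Phi-b|\Omega\setminus\Omega_n|/2\pi$. Then
\[
\lambda(b,\Phi,\Omega^\ext)\le\liminf_{n\to\infty}\lambda(b,\Phi_n,\Omega_n^\ext).
\]
\end{lem}
\begin{proof}
All these eigenvalues are defined by the same potential $\bA$. Passing to a subsequence, we may assume that the lower limit is a finite limit. Choose $u_n$ with $\|u_n\|_{L^2(\p\Omega_n)}=1$ and with energy at most $\lambda(b,\Phi_n,\Omega_n^\ext)+\frac1n$. By the diamagnetic inequality, $\|\nabla|u_n|\|_{L^2(\Omega_n^\ext)}$ is bounded.

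Each ray from the origin meets $\Omega\setminus\Omega_n$ in a segment of length $O(1/n)$, at a distance from the origin that is bounded below. Integrating along these segments, we obtain $\|u_n\|^2_{L^2(\Omega\setminus\Omega_n)}=O(1/n)$.

The unit vector field $\mathbf n=\nabla\operatorname{dist}(\cdot,\Omega_n)$ has non-negative divergence in $\Omega_n^\ext$. The divergence theorem for $|u_n|^2\mathbf n$ on $\Omega\setminus\overline{\Omega_n}$ thus gives
\[
\|u_n\|^2_{L^2(\p\Omega)}\ge1-2\|u_n\|_{L^2(\Omega\setminus\Omega_n)}\,\|\nabla|u_n|\|_{L^2(\Omega_n^\ext)}=1-o(1).
\]
Restricting $u_n$ to $\Omega^\ext$ does not increase its energy, and the claim follows.
\end{proof}

\end{document}
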